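\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newcommand{\om}{\omega}
\newcommand{\cP}{{\cal P}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cO}{{\cal O}}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\begin{center}
{\Large\bf Exact Absorption by Double-Centered D3-Branes\\[2mm]
and Resonances on the Coulomb Branch}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the wave equation for a minimally coupled scalar in the decoupling limit of the double-centered D3-brane geometry, at all energies and for arbitrary charges. An inversion of the transverse space turns the problem into that of a single asymptotically flat stack with a point source. The absorption probability of each throat is then a convergent series of Mathieu functions. We also obtain the dilaton two-point function of ${\cal N}=4$ Super Yang-Mills theory broken to $S(U(N_1)\times U(N_2))$, and its resonances. For the asymptotically flat geometry with any number of centers we derive the complete low energy expansion through relative order $\om^4$. It contains an $\om^2$ term and a logarithm that were missing from the earlier result. Both coefficients agree with W boson loops in the field theory.
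\end{abstract}

\section{Introduction}

The Coulomb branch of ${\cal N}=4$ Super Yang-Mills (SYM) theory is one of the simplest settings for the AdS/CFT duality \cite{Mald,GKP,Witten} without conformal invariance. Scalar correlators are known exactly for certain continuous distributions of D3-branes \cite{FGPW,BS}, whose geometries are singular. Separated stacks give geometries that are weakly curved everywhere, but their wave equation has been treated only approximately \cite{Costa1,RV}.

Take two stacks of $N_1$ and $N_2$ branes a distance $a=2\Delta$ apart. The gauge group $SU(N)$, $N=N_1+N_2$, is broken to $S(U(N_1)\times U(N_2))$, and the W bosons have mass $m_W=a/2\pi\alpha'$. We write
\begin{equation}
\lambda_i=4\pi g_sN_i\ ,\qquad R_i^4=\lambda_i\alpha'^2\ ,\qquad R^4=\sum_iR_i^4\ .
\end{equation}
A wave of frequency $\om$ probes the symmetry breaking through the variables
\begin{equation}
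x_i=\frac{\om R_i^2}{a}=\frac{\sqrt{\lambda_i}}{2\pi}\,\frac{\om}{m_W}\ .
\label{xi}
\end{equation}

Costa \cite{Costa1} studied the absorption of an isotropic wave for $x_i\ll1$ and $\om\Delta\ll1$. For the $i$-th throat (here and below $j\ne i$ labels the other one) he found
\begin{equation}
\cP_i=\cP_i^{(0)}\left[1-\frac{(\om R_i)^4}{12}\left(1+\frac{R_j^4}{a^4}\right)\log\frac{\om R_i^2}{\Delta}-\frac{(\om R)^4}{12}\log\om\Delta\right] ,
\label{old}
\end{equation}
where $\cP_i^{(0)}=\pi^2(\om R_i)^8/256$ is Klebanov's single-centered result \cite{Kleb}. In \cite{Costa2} he reproduced the logarithm that survives the decoupling limit from the gauge theory. The analogous logarithm for higher partial waves on one stack was studied in \cite{RVR}. The regime $x_i\gtrsim1$, where bound states of W bosons were expected to appear, was left open in \cite{Costa1}, with the suggestion that it be studied numerically.

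We solve this regime analytically. Our main result, equation (\ref{main}), gives $\cP_i$ in the decoupling limit for all $x_1$ and $x_2$. From the same solution we find how a high energy wave is shared between the throats, the full two-point function, and the resonance spectrum. We then return to the asymptotically flat geometry and replace (\ref{old}) by the complete expansion (\ref{new}). The logarithms in (\ref{old}) are confirmed, but they are not the leading correction, and there is a further logarithm of the same order.

The solution combines two known ingredients. The first is the exact treatment of a single asymptotically flat stack by Mathieu functions, due to Gubser and Hashimoto \cite{GH} (see \cite{BDF} for recent work). The second is inversion about a center of a harmonic function. This is familiar from Brill-Lindquist initial data \cite{BL} and from the Couch-Torrence symmetry \cite{CT}, which has been extended to a single D3-brane stack \cite{BDR,ABCR}. To our knowledge it has not been noticed that inversion separates the double-centered problem. The classification of separable D-brane backgrounds in \cite{CL} assumes that the separating coordinates become spherical at infinity, and ours do not.

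Section 2 introduces the coordinates. Section 3 contains the exact solution, its high energy limit and the low energy expansion. Section 4 discusses the field theory, and Section 5 concludes.

\section{Bispherical Coordinates and Decoupling Limit}

Stacks at points $\vec y_j$ of the transverse space produce the metric
\begin{equation}
ds^2=H^{-1/2}ds^2(\mathbb M^4)+H^{1/2}d\vec y^{\,2}\ ,\qquad H=h+\sum_j\frac{R_j^4}{r_j^4}\ ,\qquad r_j=|\vec y-\vec y_j|\ .
\end{equation}
We also write $r=|\vec y|$. A minimally coupled scalar $e^{-i\om t}\phi(\vec y)$ obeys the flat six-dimensional equation
\begin{equation}
\left(\nabla^2+\om^2H\right)\phi=0\ .
\label{wave}
\end{equation}
The asymptotically flat solution has $h=1$. The decoupling limit sends $\alpha'\to0$ at fixed $\om$, $m_W$ and $\lambda_i$. Thus $\om\Delta\to0$ at fixed $x_i$, and one may set $h=0$ for $r\ll1/\om$. Throughout we work in classical supergravity, with $1\ll\lambda_i\ll N_i$.

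Consider two centers, $\vec y_1=-\vec y_2=\vec\Delta$, and invert about the first:
\begin{equation}
\vec w=\frac{\vec y-\vec y_1}{r_1^2}+\vec w_*\ ,\qquad \vec w_*=\frac{\vec y_1-\vec y_2}{a^2}\ .
\end{equation}
Direct computation gives
\begin{equation}
d\vec w^{\,2}=\frac{d\vec y^{\,2}}{r_1^4}\ ,\qquad |\vec w|=\frac{r_2}{a\,r_1}\ ,\qquad |\vec w-\vec w_*|=\frac1{r_1}\ .
\label{inv}
\end{equation}
Polar coordinates for $\vec w$ are bispherical coordinates for $\vec y$. We take them to be
\begin{equation}
z=\log\frac{R_2\,r_1}{R_1\,r_2}\in\mathbb R\ ,\qquad \hat n=\frac{\vec w}{|\vec w|}\in S^5\ .
\end{equation}
By (\ref{inv}), the transverse space is conformal to a cylinder,
\begin{equation}
d\vec y^{\,2}=\varrho^2\left(dz^2+d\Omega_5^2\right)\ ,\qquad \varrho=\frac{r_1r_2}{a}\ .
\end{equation}
The first horizon is at $z=-\infty$ and the second at $z=+\infty$. The whole region $r\to\infty$ shrinks to one ordinary point of the cylinder,
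\begin{equation}
z_*=\log\frac{R_2}{R_1}=\frac14\log\frac{N_2}{N_1}\ ,\qquad \hat n_*=a\,\vec w_*\ .
\end{equation}
If $\xi$ is the distance to this point on the cylinder, then $r\simeq a/\xi$ and $\varrho\simeq a/\xi^2$ as $\xi\to0$.

Now put $\phi=\varrho^{-2}\psi$. Covariance of the conformal Laplacian gives
\begin{equation}
\nabla^2\phi=\varrho^{-4}\left(\partial_z^2+\nabla^2_{S^5}-4\right)\psi\ .
\end{equation}
The brane terms in the potential become independent of $\hat n$:
\begin{equation}
\om^2\varrho^2(H-h)=\frac{\om^2}{a^2}\left(R_1^4\frac{r_2^2}{r_1^2}+R_2^4\frac{r_1^2}{r_2^2}\right)=2q\cosh2z\ ,\qquad q\equiv x_1x_2\ .
\end{equation}
Hence, for $h=0$, equation (\ref{wave}) is exactly
\begin{equation}
\left[\partial_z^2+\nabla^2_{S^5}-4+2q\cosh2z\right]\psi=0\ .
\label{cyl}
\end{equation}
This is also the wave equation of a single asymptotically flat stack \cite{GH} of radius
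\begin{equation}
\tilde R=\frac{R_1R_2}{a}\ ,\qquad q=(\om\tilde R)^2\ .
\label{Rt}
\end{equation}
One of the two throats plays the role of flat space. Equation (\ref{cyl}) has an $SO(6)$ symmetry, although the geometry has only $SO(5)$. The mechanism is special to six transverse dimensions, where the falloff $r^{-4}$ of a harmonic function coincides with the conformal factor of an inversion.

\section{Scattering of a Minimally Coupled Scalar}

We normalize the incident isotropic wave as $8J_2(\om r)/(\om r)^2$. Its incoming flux $\oint|{\rm Im}\,\bar\phi\,\partial_r\phi|$ is $32\pi^2/\om^4$. If ${\cal F}_i$ is the flux through the $i$-th horizon, the absorption probability and cross-section are
\begin{equation}
\cP_i=\frac{\om^4{\cal F}_i}{32\pi^2}\ ,\qquad \sigma_i=\frac{32\pi^2}{\om^5}\,\cP_i\ .
\label{flux}
\end{equation}
In the decoupling limit the incident wave equals $1$ throughout the overlap region $\Delta\ll r\ll1/\om$. We must therefore solve (\ref{wave}) with $h=0$, with $\phi\to1$ at infinity and purely infalling waves at both horizons.

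On the cylinder, $\phi\to1$ means $\psi\simeq a^2/\xi^4$. This is the singularity of a point source in six dimensions. Let $G$ be the infalling Green function of (\ref{cyl}) with source at $(z_*,\hat n_*)$, normalized by $G\simeq1/(4\pi^3\xi^4)$. Then
\begin{equation}
\psi=4\pi^3a^2\,G\ .
\label{psiG}
\end{equation}
This solution is unique. The difference of two solutions is $o(\xi^{-4})$, so its singularity is removable, and we show next that no smooth solution is infalling at both ends.

Label the harmonics on $S^5$ by $k=l+2=2,3,\dots$. Their degeneracy is
\begin{equation}
D_k=\frac{k^2(k^2-1)}{12}\ .
\end{equation}
Each harmonic obeys the modified Mathieu equation, and we define $u_k$ by
\begin{equation}
u_k''+\left(2q\cosh2z-k^2\right)u_k=0\ ,\qquad u_k(z)\simeq H^{(1)}_k\!\left(\sqrt q\,e^z\right)\quad(z\to+\infty)\ .
\label{mathieu}
\end{equation}
Up to normalization, $u_k$ is the Mathieu function of the third kind. It is infalling at the second horizon, and $u_k(-z)$ is infalling at the first. Their Wronskian is
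\begin{equation}
\cW_k=-2u_k(0)\,u_k'(0)\ .
\label{wr}
\end{equation}
For real $\om>0$ the current ${\rm Im}\,\bar u_ku_k'=2/\pi$ is conserved. Neither factor in (\ref{wr}) can then vanish, which proves uniqueness.

Write $u_k(-z)=A\bar u_k(z)+Bu_k(z)$. Taking the Wronskian with $u_k(z)$ gives $|\cW_k|=4|A|/\pi$. The transmission probability through the potential is therefore
\begin{equation}
P_k(q)=\frac1{|A|^2}=\frac{16}{\pi^2|\cW_k|^2}\ .
\label{Pk}
\end{equation}
This is the partial wave absorption probability of the single stack (\ref{Rt}), which was computed exactly in \cite{GH}.

Let $Z_k(\hat n,\hat n_*)$ be the kernel of the projector on the $k$-th harmonics. The Green function is
\begin{equation}
G=\sum_{k\ge2}g_k(z,z_*)\,Z_k(\hat n,\hat n_*)\ ,\qquad g_k(z,z')=\frac{u_k(z_>)\,u_k(-z_<)}{\cW_k}\ ,
\label{green}
\end{equation}
where $z_>$ and $z_<$ are the larger and smaller of $z,z'$. To see that it converges, treat $qe^{-2z}$ as a perturbation of Bessel's equation. Iteration from $z=+\infty$ gives $u_k=H_k^{(1)}(\sqrt q\,e^z)[1+O(1/k)]$ at fixed $q$ and $z$, and likewise for $u_k'$. Hence $g_k\simeq e^{-k|z-z'|}/2k$, and (\ref{green}) converges exponentially for $z\ne z_*$.

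The flux through a surface of constant $z$ is $\int d\Omega_5\,{\rm Im}\,\bar\psi\,\partial_z\psi$, because the powers of $\varrho$ cancel. Using $\int d\Omega_5\,Z_kZ_{k'}=\delta_{kk'}D_k/\pi^3$, we find on the two sides of $z_*$
\begin{equation}
{\cal F}_1=32\pi^2a^4\sum_kD_k\frac{|u_k(z_*)|^2}{|\cW_k|^2}\ ,\qquad
{\cal F}_2=32\pi^2a^4\sum_kD_k\frac{|u_k(-z_*)|^2}{|\cW_k|^2}\ .
\end{equation}
With (\ref{flux}) and (\ref{Pk}) this gives our main result:
\begin{equation}
\boxed{\ \cP_i=\pi^2(\om\Delta)^4\sum_{k=2}^\infty\frac{k^2(k^2-1)}{12}\;P_k(x_1x_2)\,\left|u_k\!\left(\log\frac{R_j}{R_i}\right)\right|^2\ }
\label{main}
\end{equation}
It holds in the decoupling limit for all $x_1$ and $x_2$. The terms decrease like $k^4(x_i/2)^{2k}/(k!)^2$, so the series converges at every energy.

As a first check, remove the $j$-th stack. Then $|u_k/\cW_k|\to\frac\pi2|J_k(x_i)|$. Gegenbauer's addition theorem gives $\sum_kD_kJ_k(x)^2=x^4/64$, and (\ref{main}) reduces to $\cP_i^{(0)}$ at all energies, as it must for pure $AdS_5\times S^5$.

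\subsection{High Energy Limit}

Let $N_1<N_2$, so that $z_*>0$, and send $x_1,x_2\to\infty$ at fixed ratio. Define
\begin{equation}
X^2=x_1^2+x_2^2=2q\cosh2z_*\ ,\qquad p_k=\sqrt{X^2-k^2}\ .
\end{equation}
Here $p_k$ is the local momentum of (\ref{mathieu}) at $z_*$. The barrier has its top at $z=0$ and blocks the waves with $k^2>2q$. The function $\sqrt{P_k}\,u_k(-z)$ is a wave incident from the right with current $2/\pi$. The WKB approximation \cite{Olver} therefore gives
\begin{equation}
\begin{array}{c|c|c}
& P_k|u_k(z_*)|^2 & P_k|u_k(-z_*)|^2\\[1mm] \hline
k<\sqrt{2q} & 2/(\pi p_k) & 2/(\pi p_k)\\
\sqrt{2q}<k<X & 0 & 4(1+\sin2S_k)/(\pi p_k)\\
k>X & 0 & 0
\end{array}
\end{equation}
The zeros stand for exponentially small terms. The phase $S_k=\int\sqrt{2q\cosh2z-k^2}\,dz$ is integrated from the positive turning point to $z_*$.

The transition regions do not contribute in the limit. Near $k=\sqrt{2q}$ the WKB form still holds for $z\ge z_*$, and reflection and transmission probabilities are at most one. Both entries are thus $O(1/X)$. Near $k=X$ the Airy approximation bounds them by a constant times $(|p_k|+X^{2/3})^{-1}$. Windows of width $\delta X$ around these values therefore contribute a fraction $O(\sqrt\delta)$ of the sum.

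The oscillating term also drops out. Indeed $S_k=X\hat S(k/X)$, where $\hat S$ is analytic and is not linear, since $\hat S'$ diverges at the top of the barrier. By van der Corput's estimate for exponential sums, this term is $o(1)$ relative to the rest.

We may now replace the sum by an integral. With $k=X\sin\vartheta$,
\begin{equation}
\cP_1\simeq\frac\pi6(\om\Delta X)^4\int_0^{\alpha}\sin^4\!\vartheta\,d\vartheta\ ,\qquad
\cP_1+\cP_2\simeq\frac\pi3(\om\Delta X)^4\int_0^{\pi/2}\sin^4\!\vartheta\,d\vartheta\ ,
\end{equation}
where $\sin^2\alpha=2q/X^2$. Since $\om\Delta X=\frac12(\om R)^2$, the total is $\pi^2(\om R)^8/256$. This is the result for one stack of $N$ branes, as required by the ultraviolet $SU(N)$ fixed point. The share of the smaller throat is
\begin{equation}
\frac{\cP_1}{\cP_1+\cP_2}\to\frac1\pi\left(\alpha-\frac23\sin2\alpha+\frac1{12}\sin4\alpha\right) ,\qquad \sin^2\alpha=\frac{2\sqrt{N_1N_2}}{N_1+N_2}\ .
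\label{share}
\end{equation}
For $N_1\ll N_2$ it scales as $(N_1/N_2)^{5/4}$, whereas at low energy it scales as $(N_1/N_2)^2$.

\subsection{Low Energy Expansion in the Asymptotically Flat Geometry}

We now set $h=1$ and allow any number of centers, with separations $a_{ij}$. We expand in $\om$ at fixed geometry, extending the matching method of \cite{GHKK,Costa1}. The regions are ${\bf I}_i$, where $r_i\sim\om R_i^2$; ${\bf II}$, where $\vec y$ is fixed; and ${\bf III}$, where $r\sim1/\om$. Orders in $\om$ are counted up to logarithms, and we write
\begin{equation}
L(x)=\log\frac x2+\gamma\ ,\qquad \hat L(x)=L(x)-\frac{i\pi}2\ ,
\end{equation}
with $\gamma$ Euler's constant.

Only s-waves need to be matched through order $\om^4$. In regions ${\bf I}_i$ and ${\bf III}$ the non-spherical part of $H$ is a perturbation of relative size $\om^5$. In region ${\bf II}$ anisotropy starts at order $\om^2$. It drives a term $\om^2r_i^l$, $l\ge1$, which has size $\om^{2+l}$ in the throat. This wave carries a relative flux $\om^{4+2l}$ and sends back a multipole $r_i^{-l-4}$ only at order $\om^{6+2l}$. In region ${\bf III}$ the $l\ge1$ waves have size at most $\om^5$ and return growing harmonics $r^l$ at order $\om^{5+l}$. To our accuracy, the only harmonic functions available in region ${\bf II}$ are thus a constant and the monopoles $r_j^{-4}$.

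In regions ${\bf I}_i$ and ${\bf III}$ the s-wave equation takes the form
\begin{equation}
\left[B+\frac{\epsilon}{\zeta^2}\right]u=0\ ,\qquad B=(\zeta\partial_\zeta)^2+\zeta^2-4\ .
\label{swave}
\end{equation}
Abbreviate $H_\nu=H^{(1)}_\nu(\zeta)$. We have $BH_\nu=(\nu^2-4)H_\nu$, and the recurrence relations give $H_2/\zeta^2=H_0/8+H_2/6+H_4/24$. The solution that tends to $H_2$ at large $\zeta$ is therefore
\begin{equation}
u=H_2+\epsilon\left[\frac{H_0}{32}+\frac{H_2}{36}-\frac{H_4}{288}-\frac1{24}\left(\partial_\nu+\frac{i\pi}2\right)H_\nu\Big|_{\nu=2}\right]+O(\epsilon^2)\ .
\label{usol}
\end{equation}
The coefficient $1/36$ is fixed by $H_0\simeq H_4\simeq-H_2$ at large $\zeta$. For $\zeta\sim\om$ and $\epsilon\sim\om^4$ one finds
\begin{equation}
f\equiv\frac{i\pi}4\zeta^2u=1+\frac{\zeta^2}4-\frac{\epsilon}{12\zeta^2}-\frac{\zeta^4}{16}\left(\hat L(\zeta)-\frac34\right)+\frac{\epsilon}{24}\left(\hat L(\zeta)-\frac12\right)+\frac{\epsilon^2}{384\zeta^4}+O(\om^6)\ .
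\label{f}
\end{equation}
The last displayed term follows from the third by one more iteration of (\ref{swave}).

In region ${\bf I}_i$ the infalling s-wave is $A_if$, with
\begin{equation}
\zeta=\frac{\om R_i^2}{r_i}\ ,\qquad \epsilon=(\om R_i)^4\Big(1+\sum_{j\ne i}\frac{R_j^4}{a_{ij}^4}\Big)\ .
\end{equation}
Its flux gives $\cP_i=\cP_i^{(0)}|A_i|^2$.

In region ${\bf III}$ we have $\zeta=\om r$ and $\epsilon=(\om R)^4$. The solution with the prescribed incoming part is $8\zeta^{-2}({\rm Re}\,u+\beta u)$. By (\ref{usol}) it contains the Neumann function $Y_2$ with coefficient $\pi\epsilon/48+i\beta$. This would give a term $\om^0r^{-4}$ in region ${\bf II}$, which (\ref{f}) excludes. Hence $\beta=i\pi\epsilon/48$ at this order, and
\begin{equation}
\phi^{III}=1-\frac{\zeta^2}{12}+\frac{\zeta^4}{384}+\frac{\epsilon}{4\zeta^2}-\frac{\epsilon}{24}\left(\hat L(\zeta)-\frac23\right)+\cdots\ .
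\label{far}
\end{equation}
Through order $\om^4$ the omitted terms decay at large $r$.

In region ${\bf II}$ write $\phi=1+\om^2\phi_1+\om^4\phi_2+\cdots$, so that $\nabla^2\phi_1=-H$ and $\nabla^2\phi_2=-H\phi_1$. These equations can be integrated over the whole region:
\begin{align}
\phi_1&=-\frac{r^2}{12}+\sum_j\frac{R_j^4}{4r_j^2}\ ,\label{phi1}\\
\phi_2&=\frac{r^4}{384}-\sum_j\frac{R_j^4}{24}\left[\hat L(\om r_j)-\frac23+\frac{\vec y_j\cdot\vec y}{2r_j^2}\right]
-\sum_j\frac{R_j^8}{16r_j^4}\left[\hat L\Big(\frac{\om R_j^2}{r_j}\Big)-\frac34\right]\nonumber\\
&\qquad+\sum_{j<l}R_j^4R_l^4K_{jl}(\vec y)\ .\label{phi2}
\end{align}
The additive constants were fixed by (\ref{far}) and the monopoles by (\ref{f}). The function $K_{jl}$ is the decaying solution of
\begin{equation}
\nabla^2K_{jl}=-\frac14\left(r_j^{-4}r_l^{-2}+r_j^{-2}r_l^{-4}\right)\ .
\end{equation}
Convolving with $1/(4\pi^3|\vec y|^4)$ and introducing Feynman parameters gives
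\begin{equation}
K_{jl}=\frac1{16}\int_0^1\frac{d^3t\;\delta(1-t_0-t_1-t_2)\;t_0(t_1+t_2)}{\left(t_0t_1r_j^2+t_0t_2r_l^2+t_1t_2a_{jl}^2\right)^2}\ .
\end{equation}

We need the average of $K_{ij}$ over a sphere $r_i=\rho$. Write $a=a_{ij}$, and let $\rho_>$ and $\rho_<$ be the larger and smaller of $\rho$ and $a$. The averages of $r_j^{-4}$ and $r_j^{-2}$ are $\rho_>^{-4}$ and $\rho_>^{-2}-\rho_<^2/3\rho_>^4$. So $\nabla^2\bar K_{ij}=-S$, with
\begin{equation}
S=\frac1{4a^2\rho^4}+\frac1{6a^4\rho^2}\quad(\rho<a)\ ,\qquad S=\frac1{2\rho^6}-\frac{a^2}{12\rho^8}\quad(\rho>a)\ .
\end{equation}
For $\rho<a$ it follows that
\begin{equation}
\bar K_{ij}=\frac1{4\rho^4}\int_0^\rho S\,t^5dt+\frac14\int_\rho^\infty S\,t\,dt=\frac1{16a^2\rho^2}+\frac1{24a^4}\left(\log\frac a\rho+\frac16\right)\ .
\end{equation}

Now average (\ref{phi1}) and (\ref{phi2}) about $\vec y_i$ and compare with $A_if$. The singular terms agree, and the $\log\rho$ terms cancel. The constant terms give $A_i=1+\om^2b_i+\om^4c_i$, with
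\begin{align}
b_i&=\sum_{j\ne i}\frac{R_j^4}{4a_{ij}^2}-\frac{|\vec y_i|^2}{12}\ ,\label{bi}\\
{\rm Re}\,c_i&=\frac{|\vec y_i|^4}{384}-\frac{R_i^4}{12}\left[L(\om R_i)-\frac7{12}\right]
-\sum_{j\ne i}\frac{R_j^4}{24}\left[L(\om a_{ij})-\frac23+\frac{\vec y_i\cdot\vec y_j}{2a_{ij}^2}\right]\nonumber\\
&\quad-\sum_{j\ne i}\frac{R_j^8}{16a_{ij}^4}\left[L\Big(\frac{\om R_j^2}{a_{ij}}\Big)-\frac34\right]
-\sum_{j\ne i}\frac{R_i^4R_j^4}{24a_{ij}^4}\left[L\Big(\frac{\om R_i^2}{a_{ij}}\Big)-\frac23\right]\nonumber\\
&\quad+\sum_{j<l;\ j,l\ne i}R_j^4R_l^4K_{jl}(\vec y_i)\ .\label{ci}
\end{align}
For any number of centers, then,
\begin{equation}
\cP_i=\cP_i^{(0)}\left[1+2\om^2b_i+\om^4\left(b_i^2+2\,{\rm Re}\,c_i\right)+O(\om^6)\right]\ .
\label{multi}
\end{equation}
For two centers at $\pm\vec\Delta$ this becomes
\begin{equation}
\boxed{\begin{aligned}
\frac{\cP_i}{\cP_i^{(0)}}=1&+\frac{x_j^2}2-\frac{x_j^4}8\left[L(x_j)-\frac54\right]-\frac{x_i^2x_j^2}{12}\left[L(x_i)-\frac23\right]\\
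&-\frac{(\om\Delta)^2}6+\frac{7(\om\Delta)^4}{576}-\frac{(\om R_i)^4}6\left[L(\om R_i)-\frac7{12}\right]\\
&-\frac{(\om R_j)^4}{12}\left[L(2\om\Delta)-\frac23\right]+O(\om^6)\ .
\end{aligned}}
\label{new}
\end{equation}
Only the first line survives the decoupling limit. The pure powers of $\om\Delta$ reflect the displacement of the throat from the center of the incident wave.

The last three logarithms in (\ref{new}) are those of (\ref{old}). The terms $x_j^2/2$ and $-\frac18x_j^4\log x_j$ are absent from (\ref{old}), and the former dominates every logarithm. In \cite{Costa1} the equations for $\phi_1$ and $\phi_2$ were integrated separately near each center and near infinity, with the integration constants set to zero in each place. Equations (\ref{phi1}) and (\ref{phi2}) show that these constants cannot all vanish together.

There are two checks on (\ref{new}). For $R_j=\Delta=0$ it reproduces the coefficients $-1/6$ and $7/72$ in the single-stack expansion of \cite{GH},
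\begin{equation}
P_k=\frac{4\pi^2(q/4)^{2k}}{(k-1)!^2\,k!^2}\left[1+O(q^2\log q)\right] ,\qquad
P_2=\frac{\pi^2q^4}{256}\left[1-\frac{q^2}6L(\sqrt q)+\frac{7q^2}{72}+\cdots\right] .
\label{GHexp}
\end{equation}
Its first line must also follow from the exact result (\ref{main}). There $u_2$ is given by (\ref{f}) with $\zeta=x_j$ and $\epsilon=q^2$. For higher $k$, equation (\ref{mathieu}) gives
\begin{equation}
|u_k|\simeq\frac{(k-1)!}\pi\left(\frac2{x_j}\right)^k\left[1+\frac{x_j^2}{4(k-1)}-\frac{x_i^2}{4(k+1)}\right]\ .
\end{equation}
Using (\ref{GHexp}), the contributions to $\cP_i/\cP_i^{(0)}$ through fourth order are
\begin{align}
k=2:&\quad 1+\frac{x_j^2}2-\frac{x_i^2}6+\frac{7x_i^4}{576}-\frac{x_j^4}8\left[L(x_j)-\frac54\right]-\frac{x_i^2x_j^2}{12}\left[L(x_i)-\frac16\right] ,\nonumber\\
k=3:&\quad \frac{x_i^2}6+\frac{x_i^2x_j^2}{24}-\frac{x_i^4}{48}\ ,\qquad\qquad k=4:\quad\frac{5x_i^4}{576}\ .
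\end{align}
Their sum is exactly the first line of (\ref{new}).

\section{Field Theory Analysis}

Let $\Pi(s)$, $s=-p^2$, be the two-point function of the operator $\cO=\frac14\tr F^2+\cdots$ that couples to the dilaton. It is related to the total cross-section by $\sigma_1+\sigma_2=2\kappa^2\,{\rm Im}\,\Pi/\om$ \cite{GK}, where $\kappa^2=4\pi^5R^8/N^2$. At the infrared $SU(N_i)$ fixed point it is
\begin{equation}
\Pi_i(s)=-\frac{N_i^2}{64\pi^2}\,s^2\log(-s)\ .
\label{cft}
\end{equation}

\subsection{Two-Point Function and Resonances}

Let $\phi_4$ be the coefficient of $r^{-4}$ in the spherical average of the solution with $\phi\to1$. The prescription of \cite{GKP,Witten} gives $\Pi=2\pi^3\phi_4/\kappa^2$, up to a polynomial in $s$. By (\ref{psiG}), $\phi_4$ is $4\pi^3a^4$ times the finite part of $G$ at its source.

To extract it, let $U$ be the potential $2q\cosh2z$, cut off smoothly away from $z_*$. Subtract from $G$ the first three terms of its Born series in $U$. These are polynomial in $s=\om^2$, so they affect only contact terms. The modes of the remainder are $O(k^{-7})$, uniformly near $z_*$. Since $|Z_k|\le D_k/\pi^3$, the remainder is continuous at the source and can be summed there.

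The subtracted modes at $z=z_*$ equal
\begin{equation}
\frac1{2k}+\frac U{4k^3}+\frac{3U^2+U''}{16k^5}\ ,
\end{equation}
up to polynomials in $s$ with coefficients $O(k^{-7})$. At that point $U=X^2$ and $U''=4X^2$. Define $M=a/R^2=2\pi m_W/\sqrt{\lambda_1+\lambda_2}$, so that $X^2=s/M^2$ and $q=X^2\sqrt{N_1N_2}/N$. Up to contact terms we obtain
\begin{equation}
\Pi(s)=\frac{2N^2M^4}{\pi^2}\sum_{k=2}^\infty D_k\left[\frac{u_k(z_*)\,u_k(-z_*)}{\cW_k}-\frac1{2k}-\frac{X^2}{4k^3}-\frac{3X^4+4X^2}{16k^5}\right]\ .
\label{Pi}
\end{equation}
Green's identity gives ${\rm Im}\,g_k(z_*,z_*)=\frac2\pi\left(|u_k(z_*)|^2+|u_k(-z_*)|^2\right)/|\cW_k|^2$. The imaginary part of (\ref{Pi}) therefore reproduces (\ref{main}). By Section 3, the spectral density interpolates between the conformal results with coefficients $N_1^2+N_2^2$ and $N^2$.

The poles of (\ref{Pi}) lie at zeros of $\cW_k$, and there are none on the physical sheet. For real $\om$ this was shown below (\ref{wr}). For ${\rm Im}\,\om>0$, a zero would give a solution of (\ref{mathieu}) decaying at both ends. It would satisfy
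\begin{equation}
2q\int\cosh2z\,|u|^2dz=\int\left(|u'|^2+k^2|u|^2\right)dz\ ,
\end{equation}
which forces $q>0$, a contradiction. In supergravity, then, this channel has no stable massive bound states.

Continuing through the cut, one finds resonances where $u_k(0)=0$ or $u_k'(0)=0$. These are the quasinormal modes of the double-centered geometry, because $\phi$ is normalizable at the boundary exactly when $\psi$ is smooth at $(z_*,\hat n_*)$. The same conditions define the quasinormal modes of a single asymptotically flat stack, studied for example in \cite{BCGM}. If $\Omega_{k,n}$ are the frequencies of that stack in units of its radius, then by (\ref{Rt})
\begin{equation}
\om_{k,n}=\frac{2\pi m_W}{(\lambda_1\lambda_2)^{1/4}}\;\Omega_{k,n}\ .
\label{res}
\end{equation}
The spectrum thus depends on the ranks only through $N_1N_2$. The modes fill $SO(6)$ multiplets of dimension $D_k$, although the vacuum preserves only $SO(5)$. A mode shows up in $\Pi$ unless $u_k(z_*)=0$, as happens for the odd modes when $N_1=N_2$.

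For large $k$ and fixed $n$ the modes sit at the top of the barrier, where $2q\cosh2z\simeq2q+4qz^2$. The purely outgoing solutions are Hermite polynomials times $e^{i\sqrt q\,z^2}$, and they require $2q-k^2=-2i(2n+1)\sqrt q$. Hence
\begin{equation}
\Omega_{k,n}=\frac k{\sqrt2}-i\left(n+\frac12\right)+O(1/k)\ ,\qquad n=0,1,2,\dots\ .
\end{equation}
At the scale $m_W/\sqrt\lambda$, where colour singlet bound states were anticipated in \cite{Costa1}, we therefore find a tower of resonances whose width-to-mass ratio falls as $1/k$.

\subsection{W Boson Loops}

In the decoupling limit, the non-trivial leading terms of the amplitude found in Section 3.2 are
\begin{equation}
A_i=1+\frac{x_j^2}4-\left(\frac{x_j^4}{16}+\frac{x_i^2x_j^2}{24}\right)\log\om+O(\om^4)\ ,
\label{Ai}
\end{equation}
where the remainder of order $\om^4$ has no logarithm. We now compare each coefficient with the gauge theory.

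The first correction is a form factor. The operator $\cO$ belongs to the stress tensor multiplet, and it can create two massless $SU(N_i)$ particles through a loop of W bosons. The one-loop form factor of this multiplet on the Coulomb branch is a massive scalar triangle \cite{HMN}. In Feynman parameters, with $N_j$ colours running in the loop,
\begin{equation}
\Phi(s)=1+\frac{\lambda_j\,s}{8\pi^2}\int_0^1\frac{d^3t\;\delta(1-t_0-t_1-t_2)}{m_W^2-t_1t_2\,s}=1+\frac{\lambda_j\,s}{16\pi^2m_W^2}+O(s^2)\ .
\end{equation}
By (\ref{xi}) this is $1+x_j^2/4$, in agreement with (\ref{Ai}). The agreement suggests that this coefficient is not renormalized, but we have not proved that.

The logarithms come from the one-loop $F^4$ term \cite{Mald2,ChT}, which is protected \cite{DS}. Split the field strength into self-dual and anti-self-dual parts $F_\pm$. With kinetic term $\frac14\tr F^2$, the Euclidean effective action contains
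\begin{equation}
-S_1=C\int d^4x\ {\rm Str}_W\left(F_+^2F_-^2\right)\ ,\qquad C=\frac{4\pi^4g_s^2\alpha'^4}{a^4}\ .
\end{equation}
The symmetrized trace is taken in the bifundamental representation, where $F=F_1\otimes1-1\otimes F_2^T$. The sign and normalization are those of the Born-Infeld action for a probe brane. Expanding the trace,
\begin{equation}
{\rm Str}_W\left(F_+^2F_-^2\right)=N_2\,{\rm Str}_1F_+^2F_-^2+N_1\,{\rm Str}_2F_+^2F_-^2+\tr_1F_+^2\,\tr_2F_-^2+\tr_1F_-^2\,\tr_2F_+^2+\cdots .
\end{equation}
The omitted terms contain either $\tr_iF$ or the spin two operator $\tr_iF_+F_-$, and neither mixes with $\cO$.

We evaluate the correlators at the fixed points by free contractions, as in \cite{Costa2}. Let $\cO_i^\pm=\frac14\tr_iF_\pm^2$. At separated points $\langle\cO_i^+\cO_i^-\rangle=\Pi_i/2$ and $\langle\cO_i^\pm\cO_i^\pm\rangle=0$. In the single-trace terms, only orderings with the two $F_+$ adjacent give planar contractions. These are $2/3$ of the symmetrized trace, and they act as $\tr_iF_+^2\,\tr_iF_-^2/N_i$. For our purposes, therefore,
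\begin{equation}
-S_1\to16C\int d^4x\left[\cO_1^+\cO_2^-+\cO_1^-\cO_2^++\frac{2N_2}{3N_1}\cO_1^+\cO_1^-+\frac{2N_1}{3N_2}\cO_2^+\cO_2^-\right] .
\end{equation}
A unit source for $\cO$ induces $\langle\cO_i^\pm\rangle=\Pi_i/2$. The source felt by the $SU(N_i)$ theory is then multiplied by
\begin{equation}
1+8C\left(\Pi_j+\frac{2N_j}{3N_i}\,\Pi_i\right)=1-\left(\frac{x_j^4}{32}+\frac{x_i^2x_j^2}{48}\right)\log(-s)\ .
\end{equation}
Here we used (\ref{cft}) and $CN_iN_j=\pi^2R_i^4R_j^4/4a^4$, together with the same relation for $CN_j^2$. Since $s=\om^2$, both logarithms of (\ref{Ai}) are reproduced.

The single-trace logarithm is the one matched in \cite{Costa2}. The new one describes the dilaton exciting the $SU(N_j)$ theory, which passes the excitation on to the $SU(N_i)$ theory. Double-trace couplings of this kind have been discussed before (see \cite{AN} and references therein). They were dropped in \cite{Costa2} as subleading at large $N$. We see that they contribute at the same order as the single-trace terms, with exactly the strength that gravity requires.

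\section{Concluding Remarks}

An inversion of the transverse space relates the two-stack vacuum of ${\cal N}=4$ SYM theory to a single asymptotically flat D3-brane stack. This gave the absorption probabilities (\ref{main}), the two-point function (\ref{Pi}) and the resonances (\ref{res}) at all energies accessible to supergravity. For the asymptotically flat geometry we obtained the expansion (\ref{multi}), and its two new leading terms agree with W boson loops.

We have not solved the asymptotically flat double-centered problem exactly. By (\ref{inv}), the constant $h$ becomes a third center at $\vec w_*$, so that problem is equivalent to three decoupled throats and does not separate in our coordinates. The threshold for W pair production also remains out of reach. It lies at $x_i\sim\sqrt{\lambda_i}$, and the W bosons are stretched strings, which supergravity does not contain.

It would be interesting to know whether the $SO(6)$ symmetry of (\ref{cyl}) extends to the other supergravity fluctuations, and whether it has a meaning in the gauge theory at finite coupling.

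\end{document}
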